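# Cumulative Particle Production to All Orders in the Projectile Field: a universal difference between the two exponentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the threshold parton model of cumulative phenomena of Braun and Vechernin, eikonal interactions with the projectile are summed to all orders, in both the initial and the final state. The direct contribution cancels for every tree diagram, and the full amplitude is a product over the donor quarks. It follows that the difference between the slopes of the nuclear structure function and of the production rate does not decrease with $x$ and never exceeds $6\ln2\simeq4.16$. For a projectile made of independent partons with unbounded multiplicity, the difference tends exactly to this value, whatever the partonic cross-section and the amount of diffraction. Two different exponentials thus arise without tuning, but the difference of 7–9 obtained earlier in the model lies above the unitarity limit.

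## 1 Introduction

In the parton model of Braun and Vechernin [1], a quark with $x>1$ is formed when $n$ other quarks of the nucleus, the donors, hand their longitudinal momenta over to it and become soft. The structure function and the particle production rate both come out roughly exponential:

$$F_2(x)\sim\exp(-b_0x),\qquad I(x)\sim\exp(-b_sx).\tag{1}$$

The measured slopes are far apart. For carbon $b_0=16.5\pm0.6$ in muon scattering [2], and a later electron experiment gave $15.0\pm0.5$ [3]. Pion spectra [4] have $b_s\simeq6$–$8$.

The explanation proposed in [5] has two parts. First, the direct mechanism, in which only the active quark meets the projectile, is cancelled by final state interactions. This was shown for ladder diagrams, after symmetrization and with the Regge dependence on energy neglected. Second, the remaining spectator mechanism was evaluated with every donor scattering once, on a projectile parton of its own. Its slope depended strongly on the partonic amplitude, and $b_s\simeq7$–$9$ was reached by taking the largest admissible diffraction. The later papers [6,7] also assign one parton to each donor. To our knowledge the omitted rescatterings have not been summed.

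Here we sum them. We find that in the interval $n\le3x<n+1$

$$b_0-b_s=3\ln\lambda_n,\qquad \lambda_1\le\lambda_2\le\dots\le4,\tag{2}$$

where the numbers $\lambda_n$ are given by a closed formula and do not depend on the nucleus. The constant 4 cannot be lowered. Moreover, $\lambda_n\to4$ for a wide class of projectiles, which includes those of [5] whenever the partonic amplitude respects unitarity. These statements are exact within the model defined in Sec. 2.

The importance of scattering on the slowed quarks near $x=1$ was recognized by Brodsky, Hoyer, Mueller and Tang [8]. The single-scattering form of our donor factor is contained in [1,6]. A different approach to the two slopes, based on multiquark clusters, is developed in [9].

The plan is the following. In Sec. 2 we prove the cancellation of the direct contribution and sum all rescatterings. In Sec. 3 we derive the bound on $\lambda_n$, find the limit, and solve a model of the projectile in closed form. In Sec. 4 we pass to the slopes and compare them with [5] and with the data.

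## 2 Cancellation of the direct contribution and summation of rescatterings

We use the model of [1,6]. Quarks are scalars of mass $m$. Their longitudinal momenta $z$ are measured in units of one third of the nucleon momentum, and initially all $z=1$. They interact through the instantaneous part of gluon exchange,

$$V=4\pi\alpha\,\frac{(z_a+z_a')(z_b+z_b')}{(z_a-z_a')^2},\tag{3}$$

with colour replaced by a numerical factor. This interaction does not depend on transverse momenta, so it is local in the transverse plane. Near the threshold with $n$ donors, their final momenta $z_i$ are small and their light-cone energies $\mu_i$ are large:

$$\sum_{i=1}^nz_i=\Delta=n+1-3x\to0,\qquad \mu_i=\frac{m^2+k_{i\perp}^2}{z_i}.\tag{4}$$

One keeps $n$ gluon exchanges and the leading power of $\Delta$.

The projectile is treated in the eikonal approximation [10]. It passes at one instant of light-cone time and supplies a factor $S(r)$ for each quark at the transverse point $r$. The $S(r)$ are commuting unitary operators on the states of the projectile. In their common eigenbasis $S=\exp i\chi(r)$, and the sum over final states of the projectile becomes an average $\langle\dots\rangle$ over the eigenstates [11]. We do not expand in $\chi$.

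An exchange can add at most one soft quark. Hence each of the $n$ exchanges turns two fast quarks into a fast one and a soft one. A time-ordered diagram is fixed by the order $i_1,\dots,i_n$ in which the donors become soft, by the recipient of the momentum at each step, and by the number $l=0,\dots,n$ of exchanges that precede the projectile. A recipient may be the active quark or another fast donor, so all trees are included. The diagrams have three properties.

(a) Only the energies $\mu_i$ survive in the denominators, so the fast quarks do not move in the transverse plane. The exchanges are local and connect all $n+1$ quarks. These quarks therefore start from a common point $r$ and stay there as long as they are fast.

(b) Each soft line has a normalization factor $z_i^{-1/2}$. Apart from this, the vertices depend only on the fast longitudinal momenta, which the projectile does not change. Let $K$ be the product of the vertices, summed over recipients and multiplied by the nuclear wave function at the coinciding points. Then $K$ does not depend on $l$. Nor does it depend on the order of the donors: the initial momenta are equal, so relabelling the donors maps the diagrams of one order onto those of another.

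(c) Put $E_0=0$ and $E_j=\mu_{i_1}+\dots+\mu_{i_j}$. The denominators before and after the projectile give

$$P_l=\prod_{j=1}^{l}\frac{-1}{E_j},\qquad Q_l=\prod_{j=l}^{n-1}\frac1{E_n-E_j},\tag{5}$$

with $P_0=Q_n=1$. Here $P_l$ contains only the donors that are already soft when the projectile arrives, with their momenta before scattering. The factor $Q_l$ contains only the other donors.

Consider first the direct mechanism. The donors are not scattered, so the $E_j$ in $P_l$ and $Q_l$ are the same numbers. Put $U_l=P_lQ_{l+1}$ for $0\le l\le n-1$ and $U_{-1}=U_n=0$. Writing $E_n=(E_n-E_l)+E_l$, we get

$$E_nP_lQ_l=U_l-U_{l-1},\qquad\text{hence}\qquad\sum_{l=0}^nP_lQ_l=0.\tag{6}$$

Thus the direct contribution vanishes separately for each tree and each order of the donors, provided the interaction of the active quark does not depend on $l$. No symmetrization is needed. For a colourless exchange with the projectile, the cancellation therefore holds with arbitrary colour matrices at the gluon vertices.

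To sum over orders we use the eikonal identity [12]

$$\sum_{\rm orders}\frac1{\mu_{i_1}(\mu_{i_1}+\mu_{i_2})\cdots(\mu_{i_1}+\dots+\mu_{i_p})}=\prod_{i=1}^p\frac1{\mu_i}.\tag{7}$$

It also allows us to evaluate the term neglected in [5]. In the ladder diagrams considered there, the active quark has momentum $l+1$ at step $l$. The reggeon supplies a factor $(l+1)^{-\delta}$, where $\delta=1-\alpha_P(t)$ and $\alpha_P$ is the pomeron trajectory. The variable $t$ is independent of $l$ and symmetric in the donors (Eqs. (9) and (11) of [5]). By (7), the sum over $l$ and over orders equals $d_n\prod_i\mu_i^{-1}$, where

$$d_n=\sum_{l=0}^n(-1)^l\binom nl(l+1)^{-\delta}=\frac1{\Gamma(\delta)}\int_0^\infty d\tau\,\tau^{\delta-1}e^{-\tau}(1-e^{-\tau})^n.\tag{8}$$

For $\delta>0$ the second form follows from the binomial theorem and shows that $0<d_n<1$. It extends to $\delta>-1$ by analyticity. For $\delta\le1$ we have $\tau^{\delta-1}\le(1-e^{-\tau})^{\delta-1}$, so that

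$$|d_n|\le\frac{|\delta|}{\Gamma(1+\delta)\,(n+\delta)},\qquad-1<\delta\le1.\tag{9}$$

The remainder is of first order in $\delta$ and contains no factor growing with $n$. From now on the interaction is taken to be independent of energy.

Now let all quarks scatter. Fix the set $J$ of donors that are soft when the projectile arrives. By (b), we may sum independently over the orders inside $J$ and inside its complement. By (c) and (7), each donor in $J$ then gives $-1/\mu_i$ and each other donor gives $+1/\mu_i$. In coordinate space $z_i^{-1/2}/\mu_i$ becomes

$$\varphi_i=\frac{\sqrt{z_i}}{2\pi}K_0(m|r_i-r|),\tag{10}$$

where $r_i$ is the position of the soft donor and $K_0$ is the modified Bessel function.

A donor in $J$ is scattered at $r_i$. By (a), the other donors and the active quark are scattered at $r$. Summing over $J$, we obtain the full amplitude:

$$A_n=K\,S(r)\sum_J\prod_{i\in J}\big[-\varphi_iS(r_i)\big]\prod_{i\notin J}\big[\varphi_iS(r)\big]=\Psi_n\,S(r)\prod_{i=1}^n\big[S(r_i)-S(r)\big].\tag{11}$$

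Here $\Psi_n=(-1)^nK\prod_i\varphi_i$ is the threshold wave function of the nucleus. The remaining quarks of the nucleus contribute a phase, which is not shown. The amplitude vanishes for $S=1$, so no unscattered term has to be subtracted.

Let $D_n(x)\propto\alpha^{2n}\Delta^{2n-1}$ be the integral of $|\Psi_n|^2$ at fixed $x$. It is the $n$-donor term of the quark distribution, which determines $F_2$. To find the production rate we square (11) and integrate over the same variables and over the position of the projectile. The phases drop out, and the integrals over the $r_i$ factorize. The integral over the position of the projectile removes the dependence of the scattering factor on $r$. The result is

$$I_n(x)=G_nD_n(x),\qquad G_n=\int d^2B\,\big\langle R(B)^n\big\rangle,\tag{12}$$

where

$$R(B)=\int d^2u\,w(u)\,|S(B+u)-S(B)|^2,\qquad w(u)=\frac{m^2}{\pi}K_0^2(m|u|),\tag{13}$$

and $\int d^2u\,w=1$.

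## 3 Parton interaction and the unitarity limit

The formula used earlier (Eqs. (3) and (4) of [6]) has, in place of $G_n$,

$$\xi^{-1/2}\int d^2B\Big[\xi^{1/2}\nu\int d^2u\,d^2c\;w(u)\rho(c)\,|a(B+c-u)-a(B+c)|^2\Big]^n.\tag{14}$$

Here $a$ is the partonic amplitude, $\nu$ and $\rho$ are the mean number and the distribution of the projectile partons, and $\xi$ is the diffraction factor. The bracket in (14) grows without limit with $\xi$, $\nu$ and $a$.

The exact factor is bounded. Since $|S|=1$, we have $0\le R\le4$. In view of $D_n\propto\alpha^{2n}$, Eq. (12) says that the production rate is a positive superposition of quark distributions with rescaled couplings $\alpha\sqrt R\le2\alpha$.

Put $\lambda_n=G_{n+1}/G_n$. The bound on $R$ gives $G_{n+1}\le4G_n$, and the Schwarz inequality gives $G_n^2\le G_{n-1}G_{n+1}$. Hence for any projectile

$$\lambda_1\le\lambda_2\le\dots\le4.\tag{15}$$

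All the $G_n$ are finite if the total quark–projectile cross-section

$$\sigma_q=2\int d^2B\,(1-{\rm Re}\langle S\rangle)=\int d^2B\,\langle|1-S|^2\rangle$$

is finite, which we assume. Indeed, let $\tilde t$ and $\tilde w$ be the Fourier transforms of $1-S$ and $w$. The function $\tilde w$ is positive, being proportional to the convolution of $(k^2+m^2)^{-1}$ with itself. Therefore

$$G_1=2\int\frac{d^2q}{(2\pi)^2}\,\langle|\tilde t(q)|^2\rangle\,(1-\tilde w(q))\le2\sigma_q.\tag{16}$$

The constant in (15) is the best possible for every $n\ge2$. Take $S=-1$ in a disc of radius $r_0$ and $S=1$ outside. Let $v(B)$ be the weight that $w$, centred at $B$, gives to the disc. Then $R=4(1-v)$ inside the disc and $R=4v$ outside. We have $\int d^2B\,v=\pi r_0^2$, and $\max v\to0$ as $r_0\to0$. So $G_n=4^n\pi r_0^2(1+o(1))$ for $n\ge2$.

We are going to show that at large $n$ the bound is reached by quite ordinary projectiles. Let the projectile contain $M$ partons at points $c_j$, so that

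$$\chi(r)=\sum_{j=1}^M\epsilon_jf(r-c_j),\qquad a(r)=i\big(1-\langle e^{i\epsilon f(r)}\rangle\big).\tag{17}$$

We make the following assumptions.

- The profile $f$ is real, integrable and not identically zero. Its gradient is bounded and uniformly continuous.
- At given $M$, all the $c_j$ and $\epsilon_j$ are independent. The $c_j$ have an everywhere positive density. The $\epsilon_j$ have a common symmetric distribution that is not concentrated at zero.
- The number $M$ takes arbitrarily large values with non-zero probability.

The Gaussian amplitude $a=i\gamma\exp(-r^2/r_0^2)$ of [5] is obtained with $\epsilon=\pm1$ and $\cos f=1-\gamma\exp(-r^2/r_0^2)$, for any $\gamma$ below the partonic unitarity limit $\gamma=2$. The quasi-eikonal distribution of [5] is also covered. It is a Poisson distribution with mean $\xi^{1/2}\nu$, taken with probability $\xi^{-1/2}$, the projectile being empty otherwise. Under these assumptions

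$$\lim_{n\to\infty}\lambda_n=4.\tag{18}$$

To prove this, we first show that the phases (17) approximate any real continuous function uniformly on a closed disc $\mathcal D$. Choose $\epsilon_0\ne0$ such that $\pm\epsilon_0$ lie in the support of the distribution of $\epsilon$. Let $\mathcal G$ be the uniform closure on $\mathcal D$ of the finite sums of functions $\pm\epsilon_0f(r-c)$. It is an additive group. Take $k$ pairs of partons of opposite sign, displaced by $h=\theta/(k\epsilon_0)$ along the first axis $e_1$, where $\theta$ is any real number. As $k\to\infty$ their phase converges uniformly:

$$k\epsilon_0\,[f(r-c+he_1)-f(r-c)]\to\theta\,\partial_1f(r-c).\tag{19}$$

So $\mathcal G$ contains the closed linear span of the translates of $\partial_1f$.

Suppose this span does not contain all continuous functions on $\mathcal D$. By the Hahn–Banach and Riesz theorems, there is then a non-zero finite signed measure $\omega$ on $\mathcal D$ that annihilates all the translates. The function $\int d\omega(r)f(r-c)$ is independent of the first component of $c$. It is also integrable, and so it vanishes. In Fourier space this reads $\tilde\omega(q)\tilde f(-q)=0$. Now $\tilde f\ne0$ on some open set, and $\tilde\omega$ is entire because $\omega$ has compact support. Hence $\omega=0$, a contradiction.

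Next fix a small $\eta>0$. Take a ring around the origin that carries a weight of $w$ not less than $1-\eta$, and let $\mathcal D$ contain it. Choose a continuous function equal to $\pi$ at the origin and to $0$ on the ring. Approximate it to better than $\eta$ by a phase (17). If the required $M$ has zero probability, take a larger allowed value and place the surplus partons far away, where their phases tend to zero. For this configuration

$$R(0)\ge4(1-\eta)\cos^2\eta.\tag{20}$$

The function $R$ is continuous in $B$, $c_j$ and $\epsilon_j$. So for any $\lambda<4$ the inequality $R>\lambda$ holds on a set of impact parameters and configurations of positive measure $p_\lambda$. This gives $G_n\ge p_\lambda\lambda^n$ for all $n$. The increasing sequence $\lambda_n$ has the same limit as $G_n^{1/n}$, and (18) follows.

The speed of convergence in (18) depends on the projectile. For black partons of small radius one can find $G_n$ for all $n$. Let the partons follow Poisson's law with a Gaussian $\rho$. Let each parton give the same phase to all quarks within a distance $r_0$ from it, these phases being independent and uniform on the circle. Then $a=i$ for $|r|<r_0$ and $a=0$ outside. We let $r_0\to0$ at fixed opacity $\Omega(B)=\nu\pi r_0^2\rho(B)$ and put

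$$s(B)=e^{-\Omega(B)},\qquad\bar s(B)=\int d^2u\,w(u)\,s(B+u).\tag{21}$$

At a given point, $S=1$ with probability $s$, and otherwise $S$ is uniform on the circle. Values of $S$ at points more than $2r_0$ apart are independent. The variance of $\int d^2u\,w(u)S(B+u)$ therefore tends to zero, and this integral tends to $\bar s$. Thus $R\to2-2\bar s\,{\rm Re}\,S(B)$.

The limit may be taken under the integral over $B$. Indeed, $\langle R^n\rangle$ does not exceed $4^n$ times the sum of $1-\langle S\rangle$ and its convolution with $w$, and this sum has an integrable majorant independent of $r_0$. We obtain

$$G_n=\int d^2B\left[s\,(2-2\bar s)^n+(1-s)\int_0^{2\pi}\frac{d\theta}{2\pi}\,(2-2\bar s\cos\theta)^n\right].\tag{22}$$

By convexity the angular average is at least $2^n$, so $G_{n+1}\ge2^n\sigma_q$. From (15) and (16) we then get $\lambda_n^n\ge G_{n+1}/G_1\ge2^{n-1}$. Hence at any opacity

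$$\lambda_n\ge2^{1-1/n}.\tag{23}$$

The quasi-eikonal case only replaces $\Omega$ by $\xi^{1/2}\Omega$ and changes all the $G_n$ by a common factor, so (23) holds for it too.

For a dilute projectile, $\Omega\to0$, the first term of (22) is of order $\Omega^n$ and the second is of order $\Omega$. For $n\ge2$ this gives

$$G_n=\frac{\sigma_q}2\binom{2n}n,\qquad\lambda_n=4-\frac2{n+1}.\tag{24}$$

The rate is of first order in the parton density for any number of donors. A single parton hits the compact group of fast quarks and scatters the donors before they separate from it. This contribution is absent from (14), which is of order $\nu^n$.

In the opposite limit of large opacity, $s$ and $\bar s$ vanish in a growing disc. The disc contributes $2^n$ times its area, while the rest contributes at most in proportion to its radius. So $\lambda_n\to2$ at fixed $n$.

## 4 Slopes and discussion

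The threshold terms must now be assembled into spectra. The prescription of the model (Eq. (17) of [6]) is to use the $n$-donor term in the interval $n\le3x<n+1$. There the quark distribution is $D=D_n$, and by (12) the production rate is $I=G_nD$. We define the slopes over one interval:

$$b_0(x)=3\ln\frac{D(x)}{D(x+1/3)},\qquad b_s(x)=3\ln\frac{I(x)}{I(x+1/3)}.\tag{25}$$

Then $b_0-b_s=3\ln\lambda_n$, which is (2). The coupling constant and the nuclear wave function have dropped out. From (15) and (18),

$$b_0-b_s\le6\ln2\simeq4.16,\qquad\lim_{x\to\infty}(b_0-b_s)=6\ln2.\tag{26}$$

The inequality holds for any projectile and at every $x\ge1$ allowed by the size of the nucleus. The limit holds for the projectiles (17) and refers to an arbitrarily heavy nucleus. For small black partons, (23) shows that $b_s<b_0$ throughout the cumulative region. For a dilute projectile of this kind, the difference is within 10% of its limit already at $x=1$ (see the Table).

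In [6] a second prescription is given, in which each $D_n$ is frozen at its value $c_n$ for $\Delta=1$ and all terms are added. At $3x=n$ one then has $D=\sum_{k\ge n}c_k$ and $I=\sum_{k\ge n}G_kc_k$. Suppose that $c_{k+1}\le qc_k$ with $q<1/4$. Using (15) and summing geometric series, we find

$$(1-q)\,G_n\le I/D\le G_n/(1-4q).\tag{27}$$

At these points $b_0-b_s$ differs from $3\ln\lambda_n$ by at most $-3\ln[(1-q)(1-4q)]$. For $q=e^{-16/3}$, which corresponds to $b_0=16$, this is less than $0.08$.

In [5] a difference $b_0-b_s\simeq7$–$9$ was attributed to the interaction with the projectile. This would require $\lambda_n\simeq10$–$20$, which (15) excludes. No choice of partonic amplitude or diffraction factor can produce it once the rescatterings are summed. In the model (22), a large opacity even reduces the difference at fixed $n$ to $3\ln2\simeq2.08$.

The bound (26) uses the assignment $n\simeq3x$, whereas the factor 4 per donor does not. To see how much this matters, keep the threshold powers for all $\Delta>0$ and regard their weights $a_n\ge0$ as free:

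$$D=\sum_{n>y-1}a_n\frac{(n+1-y)^{2n-1}}{(2n-1)!},\qquad y=3x.\tag{28}$$

Let $g=\limsup a_n^{1/n}$ satisfy $0<g<4e^{-2}$, and let $\beta>2$ solve $\beta^2e^{-\beta}=g$. Then $\limsup_{y\to\infty}y^{-1}\ln D=-\beta$.

For the upper estimate, the inequality $\Delta^k/k!\le e^{\kappa\Delta}/\kappa^k$ gives

$$D\le\kappa\,e^{\kappa(1-y)}\sum_na_n(e^\kappa/\kappa^2)^n,$$

and the sum converges for $2\le\kappa<\beta$. For the lower estimate, take $y=n+1-2n/\beta$ along a subsequence on which $a_n^{1/n}\to g$. By Stirling's formula the $n$-th term alone equals $a_n(e/\beta)^{2n}e^{o(n)}=e^{-\beta y+o(y)}$.

The production rate has weights $a_nG_n$, so by (18) its value of $g$ is four times larger. The asymptotic slopes, which are equal to $3\beta$, are then related by

$$b_s^2\,e^{-b_s/3}=4\,b_0^2\,e^{-b_0/3},\qquad b_s>6,\tag{29}$$

provided $g<e^{-2}$, that is, $b_0>16.07$. For smaller $b_0$ the series for $I$ diverges. The value $b_0=16.5$ gives $b_s=8.0$.

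Although this is close to the pion data, we do not offer it as their explanation. The sum (28) is dominated by donors with mean momentum $\Delta/n=6/b$, where $b$ is the slope, and this is not small. Also, the slope measured in [3] lies below $16.07$.

Our results have the limitations of the model. Only the leading power at each threshold is kept. The slopes refer to quark spectra, before the convolution with the quark structure or fragmentation function. With full colour matrices the cancellation (6) survives, but $K$ may depend on the order of the donors, and we have not proved (11) in that case.

Within these limits, the smaller slope of cumulative production is a general consequence of rescattering, and its asymptotic difference from the slope of the structure function is $6\ln2$. This is about half of the observed difference. The rest must come from ingredients other than the strength of the partonic amplitude, such as hadronization or contributions far from the thresholds.

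**Table. The slope difference $b_0-b_s$ for small black partons**

| $n$ | interval of $x$ | lower bound | dilute projectile | upper bound |
|---|---|---|---|---|
| 3 | 1 – 4/3 | 1.39 | 3.76 | 4.16 |
| 4 | 4/3 – 5/3 | 1.56 | 3.84 | 4.16 |
| 5 | 5/3 – 2 | 1.66 | 3.90 | 4.16 |
| 6 | 2 – 7/3 | 1.73 | 3.94 | 4.16 |
| 8 | 8/3 – 3 | 1.82 | 3.99 | 4.16 |

The third column follows from (23) and holds for any opacity and diffraction factor. The fourth follows from (24). The last is the unitarity limit (26), which holds for any projectile.
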